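\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newtheorem{Corollary}[theorem]{Corollary}

\title[Beyond the quadratic Vinogradov exponent]{Diameter free estimates beyond the \\ quadratic Vinogradov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real polynomial $\psi$ of degree $d$ and a finite set $A\subseteq\mathbb{R}$, write $E_{s,2}(A)$ for the number of tuples $(x_1,\dots,x_{2s})\in A^{2s}$ with
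\[ \sum_{i=1}^{s}(\psi(x_i)-\psi(x_{i+s}))=\sum_{i=1}^{s}(x_i-x_{i+s})=0 . \]
Cushman, Demeter and Wu, improving on work of Mudgal, showed that $E_{s,2}(A)\ll_{d,s,\epsilon}|A|^{2s-3+\epsilon}$ for $s\geq3$. The exponent $2s-3$ is optimal for quadratic $\psi$. We obtain a power saving over it for every $d\geq3$ and every $s\geq4$, namely
\[ E_{s,2}(A)\ll_{d,s}|A|^{2s-4+\eta_s}, \]
where $\eta_s=\eta_s(d)<1$ and $\eta_s\to0$ as $s\to\infty$. For cubic $\psi$, the number $4$ is best possible. The proof uses heights in number fields, entropy and an interpolation determinant.
\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $\psi\in\mathbb{R}[x]$ of degree $d\geq2$. Given $s\in\mathbb{N}$ and a finite, non-empty set $A\subseteq\mathbb{R}$, let $E_{s,2}(A)$ count the solutions of
\[ \sum_{i=1}^{s}(\psi(x_i)-\psi(x_{i+s}))=\sum_{i=1}^{s}(x_i-x_{i+s})=0 \]
with all variables in $A$. An upper bound for this quantity is called \emph{diameter free} if it involves only $s$, $d$ and $|A|$. When $d=2$ this is the quadratic Vinogradov system, and arithmetic progressions show that no such bound can have an exponent below $2s-3$. Our main theorem goes below this exponent in every other degree.

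\begin{theorem}\label{main}
For each $d\geq3$ there is a sequence $1>\eta_4>\eta_5>\cdots$, tending to $0$, with the following property. For every $s\geq4$, every $\psi\in\mathbb{R}[x]$ of degree $d$ and every finite, non-empty $A\subseteq\mathbb{R}$,
\[ E_{s,2}(A)\ll_{d,s}|A|^{2s-4+\eta_s}. \]
\end{theorem}

Put $\sA=\{(a,\psi(a)) : a\in A\}$, and write $s\sA$ for its $s$-fold sumset. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
E_{s+t,2}(A)\,|s\sA-t\sA|\geq|A|^{2s+2t}\qquad(s\geq1,\ t\geq0).
\end{equation}
Any real cubic is the sum of $c(x-x_0)^3$ and an affine function, and the set $A=x_0+\{1,\dots,N\}$ then has $|s\sA|\ll_sN^4$. Hence Theorem \ref{main} finds the correct limiting exponent for cubics.

\begin{Corollary}
If $\psi\in\mathbb{R}[x]$ has degree $3$ and $s\geq4$, then
\[ N^{2s-4}\ll_s\max_{|A|=N}E_{s,2}(A)\ll_sN^{2s-4+\eta_s}. \]
\end{Corollary}

We compare this with earlier work. Bourgain and Demeter \cite{BD} proved that $E_{3,2}(A)\ll_\epsilon|A|^{7/2+\epsilon}$ when $\psi(x)=x^2$. Mudgal \cite[Theorem 1.1]{Mu} treated all $d\geq2$. He obtained the exponent $7/2$ for $s=3$, and the exponent
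\[ 2s-3+(1/4-1/7246)\cdot2^{4-s} \]
for $s\geq4$. A recent theorem of Cushman, Demeter and Wu \cite{CDW} on strictly convex curves yields
\begin{equation}\label{cdw}
E_{s,2}(A)\ll_{d,s,\epsilon}|A|^{2s-3+\epsilon}\qquad(s\geq3);
\end{equation}
see \cite{CDW2,LY} for related refinements. The exponent $2s-3$ cannot be lowered when $d=2$, nor when $s=3$, because of the diagonal solutions. Theorem \ref{main} lowers it in all the remaining cases. No argument valid for all strictly convex curves can do this, as the parabola shows. Savings that grow with $d$ are available from higher convexity \cite{BHR}, but these require $A$ to have small additive doubling.

By \eqref{cs}, the theorem also takes the sumset estimates of \cite[Theorem 1.3]{Mu} past the exponent $3$.

\begin{theorem}\label{sums}
In the setting of Theorem \ref{main}, let $s\geq1$ and $t\geq0$ satisfy $s+t\geq4$. Then
\[ |sA-tA|\,|s\psi(A)-t\psi(A)|\geq|s\sA-t\sA|\gg_{d,s,t}|A|^{4-\eta_{s+t}}. \]
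\end{theorem}

The example $\psi(x)=x^d$, $A=\{1,\dots,N\}$ suggests the following.

\begin{Conjecture}
Let $d\geq2$ and $\eta>0$. If $s$ is large in terms of $d$ and $\eta$, then $E_{s,2}(A)\ll_{d,s,\eta}|A|^{2s-d-1+\eta}$.
\end{Conjecture}

The case $d=2$ follows from \cite{Mu}, and Theorem \ref{main} settles the case $d=3$. We have not been able to prove the conjecture for $d\geq4$. Nor does our method give $\eta_s=0$ for any fixed $s$, and we do not compute the numbers $\eta_s$.

The proof starts from the factorisation
\begin{equation}\label{chord}
(a,\psi(a))-(b,\psi(b))=(a-b)\cdot(1,\psi[a,b]),\qquad\psi[a,b]=\frac{\psi(a)-\psi(b)}{a-b}.
\end{equation}
As $\psi[a,b]$ is a polynomial in $a$ and $b$, the two coordinates of a chord have a large common divisor. Suppose that an iterated sumset $P$ of $\sA$ has far fewer than $|A|^4$ elements. A typical point of $P$ is joined to about $|A|^2$ others by chords, and each chord contributes its divisor to an interpolation determinant formed from $P$. The determinant is too small to have so many divisors, unless some line contains about $|A|^2$ points of $P$. This happens for the parabola, but a divisor bound rules it out when $d\geq3$.

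To give this sketch a meaning for arbitrary real numbers, we replace $A$ by a set of algebraic numbers which satisfies the same additive relations and has nearly minimal height. We never bound that height. Minimality is used only to show that many of the differences $a-b$ have essentially different divisors. The divisor bound then comes from an entropy argument.

Several ingredients have precedents. Passing to a model of small height was studied for Vinogradov systems by Wooley \cite{Wo}, and Chang \cite{Ch} combined specialisation with divisor bounds in generalised progressions. The determinant estimate belongs to the tradition of \cite{Ga,BP,HB,Sa}, and is an arithmetic analogue of the bound of Guth and Katz \cite{GK} for intersecting lines. Optimising an entropy functional and then conditioning is an idea taken from \cite{GGMT}. The passage from sumsets to energies is the flattening argument of \cite{BG}. Finally, the idea of using the product formula to pass a Szemer\'edi--Trotter barrier was prompted by our recollection of recent OpenAI preprints on planar distance problems. We have not checked that recollection, and use no result from them.

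In \S2 we state the intermediate theorems, and \S3 collects facts on heights. Models are constructed in \S4, the entropy argument occupies \S5, and the two are combined in \S6. Interpolation is the subject of \S7 and \S8. We prove the key sumset estimate in \S9 and deduce Theorems \ref{main} and \ref{sums} in \S10. A specialisation lemma is proved in the appendix.

\section{Further results}

Apart from one appeal to \eqref{cdw} at the very end, our arguments work over $\mathbb{C}$, and we extend the notation $\sA$ and $E_{s,2}(A)$ accordingly. For a finite, non-empty subset $X$ of an abelian group, put
\[ \Sigma_{k,L}(X)=\{\lambda_1x_1+\dots+\lambda_kx_k : x_i\in X,\ \lambda_i\in\mathbb{Z},\ |\lambda_i|\leq L\}, \]
with $\Sigma_{0,L}(X)=\{0\}$. These sets increase with $k$ and $L$. Most of the paper is spent on the following statement.

\begin{theorem}\label{core}
Let $d\geq3$ and $0<\eta<1$. There exist $k,L,N_0\in\mathbb{N}$ such that
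\[ |\Sigma_{k,L}(\sA)|>|A|^{4-\eta} \]
for every $\psi\in\mathbb{C}[x]$ of degree $d$ and every finite $A\subseteq\mathbb{C}$ with $|A|\geq N_0$.
\end{theorem}

On the way we show that if the iterated sumsets of $B$ have polynomial size, then any non-linear polynomial image of $B$ has an almost maximal difference set.

\begin{theorem}\label{diff}
Let $d\geq2$, let $1/\delta\in\mathbb{N}$ and let $k=100/\delta$. Let $L$ and $N$ be sufficiently large in terms of $d$ and $\delta$. Suppose that $\phi\in\mathbb{C}[x]$ satisfies $2\leq\deg\phi\leq d$, and that $B\subseteq\mathbb{C}$ is a finite, non-empty set with $|\Sigma_{k,L}(B)|\leq N^4$. Then
\[ |\phi(B)-\phi(B)|\geq N^{-16\delta}|B|^2. \]
\end{theorem}

This is in the spirit of the ``few sums, many products'' theorem of Elekes and Ruzsa \cite{ER}, although $B$ itself need not have small doubling. Lastly, Theorem \ref{core} has an energy version.

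\begin{theorem}\label{energy}
Let $d\geq3$ and $0<\eta<1$, and let $s$ be sufficiently large in terms of $d$ and $\eta$. Then $E_{s,2}(A)\ll_{d,s,\eta}|A|^{2s-4+\eta}$ for every $\psi\in\mathbb{C}[x]$ of degree $d$ and every finite, non-empty $A\subseteq\mathbb{C}$.
\end{theorem}

\section{Preliminaries I}

Subscripts on $\ll$ and $O(\cdot)$ list the parameters on which the implied constant may depend. We write $t_+=\max(t,0)$ and $\log^+t=(\log t)_+$, with $\log0=-\infty$.

Let $K\subseteq\mathbb{C}$ be a number field. For each place $v$ of $K$, let $|\cdot|_v$ be the absolute value extending the usual real or $p$-adic one on $\mathbb{Q}$. All functions on the set of places will be real valued and finitely supported. For such a function $f$, put
\[ \int f=\sum_v\frac{[K_v:\mathbb{Q}_v]}{[K:\mathbb{Q}]}f(v)\qquad\text{and}\qquad\|f\|_1=\int|f| . \]
We write $\log|x|$ for the function $v\mapsto\log|x|_v$. For $\vec z\in K^2$ we put $|\vec z|_v=\max(|z_1|_v,|z_2|_v)$. If $n\in\mathbb{N}$, then $\log^+|n|$ equals $\log n$ at the archimedean places, which have total weight $1$, and vanishes elsewhere.

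The Weil height $h(x)=\int\log^+|x|$ does not depend on $K$. For $x\neq0$, the product formula gives
\begin{equation}\label{pf}
\int\log|x|=0\qquad\text{and}\qquad\bigl\|\log|x|\bigr\|_1=2h(x).
\end{equation}
We freely use the relations $h(1/x)=h(x)$, $h(xy)\leq h(x)+h(y)$ and $h(x+y)\leq h(x)+h(y)+\log2$. Moreover, a root $x$ of a non-zero polynomial with algebraic coefficients $c_i$ satisfies
\begin{equation}\label{root}
h(x)\leq\sum_ih(c_i)+\log2 .
\end{equation}
See \cite[Chapter 1]{BoGu} for background. The next lemma is proved in the appendix. It is important that the bound does not depend on $g$.

\begin{lemma}\label{spec}
Let $\mathcal F\subseteq\Qb[t_1,\dots,t_m]$ be a family of polynomials of degree at most $D$, all of whose coefficients have height at most $H_0$, where $H_0\geq1$. Let $g\in\Qb[t_1,\dots,t_m]$. If $\mathcal F$ has a common zero in $\Qb^m$ at which $g\neq0$, then it has such a zero whose coordinates have height $O_{m,D}(H_0)$.
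\end{lemma}

In \S\S4--9 we fix $d\geq2$ and $\delta$ with $1/\delta\in\mathbb{N}$, we set $k=100/\delta$, and we assume that $N$ is sufficiently large in terms of $d$ and $\delta$.

\section{Models of minimal height}

Throughout this section, $L\geq3$ is an integer, and $\psi\in\mathbb{C}[x]$ and the finite set $A\subseteq\mathbb{C}$ satisfy
\begin{equation}\label{hyp}
2\leq\deg\psi\leq d,\qquad n:=|A|\geq N^{3\delta},\qquad|\Sigma_{k,L}(A)|\leq N^4 .
\end{equation}
We put $j=5/\delta$. The first step is to find a subset of $A$ which is generated by each of its large subsets.

\begin{lemma}\label{robust}
There is $A'\subseteq A$ with $|A'|\geq1+nN^{-2\delta}/2$ and the following property. If $E\subseteq A'$ and $|E|<nN^{-2\delta}/2$, then each $a\in A'$ can be written as $\sum_i\pm a_i$, with fewer than $2j$ terms, where $a_i\in A'\setminus E$ and the signs add up to $1$.
\end{lemma}

\begin{proof}
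Call $S\cup S'$ a \emph{block} if $S,S'\subseteq A$ are disjoint, $1\leq|S|=|S'|\leq j$, and $S$ and $S'$ have the same sum. A subset of $A$ with at least $N^\delta$ elements has $\gg_\delta N^5$ subsets of size $j$. By \eqref{hyp} two of these have the same sum, so it contains a block.

Choose blocks one at a time, no two having more than one element in common. Suppose that fewer than $n^2N^{-2\delta}$ have been chosen. The graph joining two elements of a common chosen block has at most $2j^2n^2N^{-2\delta}$ edges. By Tur\'an's theorem, it has an independent set of size at least $N^{2\delta}/(4j^2+1)\geq N^\delta$, and this supplies a further block. We therefore obtain at least $n^2N^{-2\delta}$ blocks.

Now repeatedly delete any element lying in fewer than $nN^{-2\delta}/2$ surviving blocks, together with those blocks. At most half of the blocks are lost, so a non-empty set $A'$ remains. Each $a\in A'$ lies in at least $nN^{-2\delta}/2$ blocks inside $A'$, and these are disjoint apart from $a$. This gives the bound on $|A'|$. One of these blocks avoids $E\setminus\{a\}$, and it gives the required expression for $a$.
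\end{proof}

An \emph{$L$-model} of $(A',\psi)$ consists of an injection $a\mapsto\tilde a$ from $A'$ to $\Qb$, with image $\tilde A$, and a polynomial $\tilde\psi\in\Qb[x]$ of the same degree as $\psi$, such that
\begin{equation}\label{model}
\sum_i\lambda_ia_i=0\ \Rightarrow\ \sum_i\lambda_i\tilde a_i=0
\quad\text{and}\quad
\sum_i\lambda_i\psi(a_i)=0\ \Rightarrow\ \sum_i\lambda_i\tilde\psi(\tilde a_i)=0
\end{equation}
for all $a_1,\dots,a_{2k}\in A'$ and all integers $|\lambda_i|\leq L$. These requirements are polynomial equations and inequations over $\mathbb{Q}$ which have a complex solution. Hence $L$-models exist, by the Nullstellensatz. If $\tilde\sA$ denotes the graph of $\tilde\psi$ over $\tilde A$, then \eqref{model} implies that
\begin{equation}\label{shrink}
\begin{gathered}
|\Sigma_{k,L}(\tilde A)|\leq|\Sigma_{k,L}(A)|,\qquad|\Sigma_{k,L}(\tilde\sA)|\leq|\Sigma_{k,L}(\sA)|,\\
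|\tilde\psi(\tilde A)-\tilde\psi(\tilde A)|\leq|\psi(A)-\psi(A)| .
\end{gathered}
\end{equation}

The \emph{height} $H$ of the model is the maximum of $\log L$, the heights of the elements of $\tilde A$, and the heights of the coefficients of $\tilde\psi$. Given $\varepsilon>0$ and a non-zero $x\in\tilde A-\tilde A$, put
\[ \mathcal N(x)=\{y\in(\tilde A-\tilde A)\setminus\{0\} : h(y/x)\leq3\varepsilon H\}. \]
We call $x$ \emph{isolated} if $|\mathcal N(x)|\leq N^\delta$, and \emph{crowded} otherwise.

\begin{lemma}\label{isolated}
There is $\varepsilon=\varepsilon(d,\delta)\in(0,1)$ such that the following holds for all $L$ sufficiently large in terms of $\delta$. The pair $(A',\psi)$ has an $L$-model in which $a-b$ is isolated for at least $n^2N^{-5\delta}$ ordered pairs of distinct elements $a,b\in\tilde A$.
\end{lemma}

\begin{proof}
No implied constant in this proof depends on $\varepsilon$ or $L$. Take an $L$-model whose height $H$ is at most twice the infimum over all $L$-models, and suppose that the conclusion fails for it. By averaging, there is $a_0\in\tilde A$ for which the set $E$ of those $a\in\tilde A\setminus\{a_0\}$ with $a-a_0$ isolated satisfies
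\[ |E|\leq2nN^{-3\delta}<nN^{-2\delta}/2\leq|\tilde A|-1 . \]
In particular, there is a crowded difference $x$.

We first bound $H$ from below. Let $\lambda=\lfloor L^{1/j}\rfloor$. There are more than $N^5$ tuples $(y_0,\dots,y_{j-1})\in\mathcal N(x)^j$, and the sums $\sum_i\lambda^iy_i$ lie in $\Sigma_{k,L}(\tilde A)$. Two of them coincide, so $\lambda$ is a root of a non-zero polynomial with coefficients $(y_i-y_i')/x$. By \eqref{root}, we have $\log\lambda\leq j(6\varepsilon H+\log2)+\log2$. As $L$ is large, this gives
\begin{equation}\label{big}
1\leq\log L\ll_\delta\varepsilon H .
\end{equation}

Next, take a longest sequence $x_1,\dots,x_m$ of crowded differences for which addition is injective on $\mathcal N(x_1)\times\dots\times\mathcal N(x_m)$. The same count shows that $1\leq m<j$. If $x$ is any crowded difference, then maximality gives a relation $y-y'=\sum_i(y_i-y_i')$, with $y\neq y'$ in $\mathcal N(x)$ and $y_i,y_i'\in\mathcal N(x_i)$. Thus
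\[ x=\sum_{i=1}^m\frac{(y_i-y_i')/x_i}{(y-y')/x}\,x_i , \]
and the coefficients here have height at most $12\varepsilon H+2\log2$. This applies to $x=a-a_0$ for each $a\in\tilde A\setminus(E\cup\{a_0\})$. The relations in Lemma \ref{robust} persist in the model. Using them and \eqref{big}, we can write \emph{every} $a\in\tilde A$ as
\[ a=a_0+\sum_{i=1}^mc_i(a)x_i,\qquad h(c_i(a))\ll_\delta\varepsilon H . \]

Now replace each $a\in\tilde A$ by the linear form $\ell_a=t_0+\sum_ic_i(a)t_i$, and replace the coefficients of $\tilde\psi$ by further indeterminates. The equations required by \eqref{model} become a family $\mathcal F$ of polynomials of degree at most $d+1$ in $O_{d,\delta}(1)$ variables. By \eqref{big}, their coefficients have height $O_{d,\delta}(\varepsilon H)$. Let $g$ be the product of all $\ell_a-\ell_b$ with $a\neq b$ and of the indeterminate standing for the leading coefficient.

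Our model gives a common zero of $\mathcal F$ with $g\neq0$. Conversely, every such algebraic zero gives an $L$-model of $(A',\psi)$. Lemma \ref{spec} and \eqref{big} therefore produce an $L$-model of height $O_{d,\delta}(\varepsilon H)$. If $\varepsilon$ is small in terms of $d$ and $\delta$, this height is less than $H/2$, which is a contradiction.
\end{proof}

From now on, $\varepsilon$ denotes the constant of Lemma \ref{isolated}.

\section{Entropy estimates}

The next lemma says that the elements of a set with small iterated sumsets have few essentially different patterns of poles.

\begin{lemma}\label{cluster}
Let $0<\sigma<1$. There exist $M\in\mathbb{N}$ and $C>0$, depending only on $\delta$ and $\sigma$, with the following property. Let $X$ be a finite, non-empty subset of a number field $K$ with $|\Sigma_{40/\delta,M}(X)|\leq N^4$. Let $l$ be a function on the places of $K$, and suppose that the functions $f_x=(\log|x|-l)_+$ satisfy $\|f_x\|_1\leq H_0$ for all $x\in X$. Then $X$ can be partitioned into at most $N^\delta$ classes, within each of which
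\[ \|f_x-f_{x'}\|_1\leq\sigma H_0+C . \]
\end{lemma}

\begin{proof}
Put $\beta=\delta/10$ and $\tau=\sigma\beta/4$. It suffices to find a single class with at least $N^{-9\beta}|X|/2$ elements. Indeed, the hypotheses pass to subsets and $|X|\leq N^4$, so removing such classes repeatedly exhausts $X$ in at most $N^{10\beta}$ steps.

By the pigeonhole principle, there is $0\leq i<4/\beta$ such that the sets $Y=\Sigma_{i,M}(X)$ and $Z=\Sigma_{i+1,M}(X)$ satisfy $|Z|\leq N^\beta|Y|$. Given a random pair $(\mathsf x,\mathsf y)$ in $X\times Y$, let $\mathsf z=\mathsf y+\lambda\mathsf x\in Z$, where $\lambda$ is independent of the pair and uniform on $\{1,\dots,M\}$. Writing $\Ent$ for Shannon entropy, choose the law of $(\mathsf x,\mathsf y)$ so as to maximise
\[ \Ent(\mathsf x,\mathsf y)-(1+\beta)\Ent(\mathsf z). \]
The uniform law shows that the maximum is at least $\log|X|-5\beta\log N$. Since $\Ent(\mathsf y\mid\mathsf x)=\Ent(\mathsf z\mid\mathsf x,\lambda)\leq\Ent(\mathsf z)$, we get
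\begin{equation}\label{entx}
\Ent(\mathsf x)\geq\log|X|-5\beta\log N .
\end{equation}
Let $\xi$ be any function of $(\mathsf x,\mathsf y)$. On average, conditioning on $\xi$ lowers $\Ent(\mathsf x,\mathsf y)$ by $\Ent(\xi)$, and lowers $\Ent(\mathsf z)$ by $\Ent(\xi)-\Ent(\xi\mid\mathsf z)$. Maximality therefore gives
\begin{equation}\label{opt}
\Ent(\xi\mid\mathsf z)\geq\frac{\beta}{1+\beta}\Ent(\xi)\geq\frac\beta2\Ent(\xi).
\end{equation}

For each place $v$ and each $\rho\in\mathbb{R}$, we partition $K$ into cells. If $v$ is finite, the cells are the cosets of $\{x : |x|_v\leq e^\rho\}$. If $v$ is archimedean, we embed $K$ in $\mathbb{C}$ according to $v$, and use a square grid of side $e^\rho$ with a uniformly random offset. Consider the points $y+x,\dots,y+Mx$. We call $(x,y)$
\begin{itemize}
\item \emph{short} if $|x|_v\leq e^\rho$ and these points lie in one cell;
\item \emph{long} if $|x|_v>e^\rho$ and they lie in $M$ different cells;
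\item \emph{exceptional} otherwise.
\end{itemize}
For a given partition, let $p,q,r$ be the probabilities that $(\mathsf x,\mathsf y)$ is short, long and exceptional respectively.

At a finite place, $(x,y)$ can be exceptional only if $|M!\,x|_v\leq e^\rho<|x|_v$. At an archimedean place it is long if $|x|_v>\sqrt2e^\rho$. If instead $|x|_v\leq e^\rho$, it is short for all but a proportion $2M|x|_ve^{-\rho}$ of the offsets. Hence, integrating over $v$ and $\rho$ and averaging over offsets,
\begin{equation}\label{exc}
\iint r\leq\log M!+1+2M .
\end{equation}

We claim that if $M$ is large in terms of $\beta$ and $\tau$, then every partition satisfies
\begin{equation}\label{dich}
p\leq\tau\qquad\text{or}\qquad q\leq Mr .
\end{equation}
Suppose not. For a cell $c$, let $p_c$ be the probability that $(\mathsf x,\mathsf y)$ is short with its points in $c$. Put $\theta=\exp(-2/(\beta\tau))$.

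Assume first that $p_c<\theta$ for all $c$. Let $\xi$ be the cell containing the points when $(\mathsf x,\mathsf y)$ is short, and a dummy symbol otherwise. Then $\Ent(\xi)\geq p\log(1/\theta)>2/\beta$. But $\mathsf z$ leaves at most two possibilities for $\xi$, so $\Ent(\xi\mid\mathsf z)\leq\log2$, contrary to \eqref{opt}.

Assume next that $p_c\geq\theta$ for some $c$. Let $\xi$ be the indicator of the event defining $p_c$, and let $m=\min(p_c,1-p_c)$. Then $m\geq\theta(1-p_c)\geq\theta q>0$. The indicator of $\mathsf z\in c$ differs from $\xi$ with probability at most
\[ q/M+r\leq2q/M\leq2m/(\theta M). \]
Let $h_2$ be the binary entropy function, and note that $h_2(tm)\ll\sqrt t\,h_2(m)$ for $0<t\leq1$ and $0<m\leq1/2$. For $M\geq2/\theta$, Fano's inequality gives
\[ \Ent(\xi\mid\mathsf z)\leq h_2\bigl(2m/(\theta M)\bigr)\ll(\theta M)^{-1/2}\,\Ent(\xi). \]
For large $M$ this again contradicts \eqref{opt}, and \eqref{dich} follows.

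Let $(\mathsf x',\mathsf y')$ be an independent copy of $(\mathsf x,\mathsf y)$. The number $|f_{\mathsf x}(v)-f_{\mathsf x'}(v)|$ is the measure of the set of $\rho>l(v)$ for which exactly one of $|\mathsf x|_v$, $|\mathsf x'|_v$ exceeds $e^\rho$. For such $\rho$, either one of the two pairs is exceptional, or one is short and the other long. By \eqref{dich} we have $pq\leq\tau q+Mr$, and also $\iint_{\rho>l(v)}q\leq\mathbb E\|f_{\mathsf x}\|_1\leq H_0$. With \eqref{exc}, this yields
\[ \mathbb E\|f_{\mathsf x}-f_{\mathsf x'}\|_1\leq\iint_{\rho>l(v)}(2pq+2r)\leq2\tau H_0+C', \]
where $C'>0$ depends only on $M$.

Fix $x_0\in X$ with $\mathbb E\|f_{\mathsf x}-f_{x_0}\|_1\leq2\tau H_0+C'$. Let $X'$ consist of those $x\in X$ with $\|f_x-f_{x_0}\|_1\leq(2\tau H_0+C')/\beta$. This is an admissible class, with $C=2C'/\beta$. By Markov's inequality $\mathsf x\notin X'$ with probability at most $\beta$, so that
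\[ \Ent(\mathsf x)\leq\log2+\log|X'|+\beta\log|X| . \]
Comparison with \eqref{entx} gives $|X'|\geq N^{-9\beta}|X|/2$.
\end{proof}

\section{Proof of Theorem \ref{diff}}

We combine the two preceding sections into a single statement, whose parts (iii) and (iv) are our divisor bounds. Note that $\varepsilon$ does not depend on the parameter $T$ below.

\begin{Proposition}\label{good}
Let $T\geq1$, let $L$ be sufficiently large in terms of $d,\delta,T$, and assume \eqref{hyp}. Then some subset of $A$ has an $L$-model $(\tilde A,\tilde\psi)$, of height $H$ and defined over a number field $K$, for which there is a set $\mathcal I$ of ordered pairs of distinct elements of $\tilde A$ with the following properties. Write
\[ X=\{a-b : (a,b)\in\mathcal I\}\qquad\text{and}\qquad\Psi=\{\tilde\psi[a,b] : (a,b)\in\mathcal I\}\cup\{0\}. \]
\begin{enumerate}
\item[(i)] We have $|\mathcal I|\geq N^{-7\delta}|A|^2$.
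\item[(ii)] There is a function $u\geq0$ with $\|u\|_1\ll_dH$ such that $\int(\log^+|y|-u)_+\leq\varepsilon H$ for all $y\in\Psi$.
\item[(iii)] If $\|l\|_1\leq TH$, then at most $N^{2\delta}$ elements $x\in X$ satisfy $\int(l-\log|x|)_+\leq2\varepsilon H$.
\item[(iv)] If $c\in K\setminus\{0\}$, then at most $N^{2\delta}$ elements $x\in X$ satisfy $c/x\in\Psi-\Psi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $T$ is large in terms of $d$. Take the model of Lemma \ref{isolated}. We shall use Lemma \ref{cluster} with two values of $\sigma$, both depending only on $d,\delta,T$. Since $L$ is large and $H\geq\log L$, the resulting constants satisfy $M\leq L$ and $C\leq\varepsilon H/(4d)$. By \eqref{shrink}, the sumset hypothesis of that lemma holds for all non-empty subsets of $\tilde A$ and of $\tilde A-\tilde A$.

First apply it to $\tilde A$, with $l=0$ and $\sigma=\varepsilon/(4d)$. We get at most $N^\delta$ classes, in each of which the functions $\log^+|a|$ are within $\varepsilon H/(2d)$ of one another. There are two classes $A_1,A_2$, possibly equal, such that the set $\mathcal I$ of pairs in $A_1\times A_2$ with isolated difference satisfies (i). Fix $a_1\in A_1$ and $a_2\in A_2$, and let $c_i$ be the coefficients of $\tilde\psi$. For all $a,b\in K$,
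\[ \log^+|\tilde\psi[a,b]|\leq d\log^+|a|+d\log^+|b|+\sum_i\log^+|c_i|+\log^+|d^2| . \]
Thus (ii) holds if $u$ is the right hand side with $(a,b)=(a_1,a_2)$.

For the elements $x$ counted in (iii), the product formula shows that $f_x=(\log|x|-l)_+$ has $\|f_x\|_1\leq(T+2)H$. Apply Lemma \ref{cluster} to them with $\sigma=\varepsilon/(T+2)$. We have $\log|x|-l=f_x-(l-\log|x|)_+$. So if $x$ and $x'$ lie in the same class, then \eqref{pf} gives
\[ 2h(x'/x)\leq\|f_x-f_{x'}\|_1+4\varepsilon H\leq6\varepsilon H . \]
The class of $x$ is therefore contained in $\mathcal N(x)$, which has at most $N^\delta$ elements as $x$ is isolated. This proves (iii).

Finally, suppose that $c=x(y-y')$ with $x\in X$ and $y,y'\in\Psi$. Then $h(c)\ll_dH$, so the function $l=\log|c|-2u-\log^+|2|$ has $\|l\|_1\leq TH$. Moreover,
\[ l-\log|x|\leq(\log^+|y|-u)+(\log^+|y'|-u). \]
As $l$ does not depend on $x$, part (iv) follows from (ii) and (iii).
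\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
The claim is trivial if $|B|<N^{8\delta}$. Otherwise, apply Proposition \ref{good} to $(B,\phi)$ with $T=1$. Then $|\mathcal I|\geq N^\delta|B|$, while at most $d|B|$ pairs have $\tilde\phi(a)=\tilde\phi(b)$. So at least half of the pairs in $\mathcal I$ give a non-zero value
\[ c=\tilde\phi(a)-\tilde\phi(b)=(a-b)\,\tilde\phi[a,b]. \]
Given $c$, part (iv) leaves at most $N^{2\delta}$ choices for $x=a-b$. Given also $x$, there are fewer than $d$ choices for $b$, since $\tilde\phi(b+x)-\tilde\phi(b)$ is a non-constant polynomial in $b$. By \eqref{shrink},
\[ |\phi(B)-\phi(B)|\geq\frac{|\mathcal I|}{2dN^{2\delta}}\geq N^{-16\delta}|B|^2 .\qedhere \]
\end{proof}

\section{Preliminaries II}

For a finite set $Q\subseteq\mathbb{C}^2$, let $\Hilb_Q(i)$ be the dimension of the space of functions on $Q$ given by polynomials of degree at most $i$. We define the translation invariant quantity
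\[ w(Q)=\sum_{i\geq0}\bigl(|Q|-\Hilb_Q(i)\bigr). \]
For $\alpha\in\mathbb{Z}_{\geq0}^2$, write $|\alpha|=\alpha_1+\alpha_2$. For a set $S$ of $|Q|$ such exponents, put
\[ \Delta(Q,S)=\det(\vec z^\alpha)_{\vec z\in Q,\,\alpha\in S}\qquad\text{and}\qquad\deg S=\sum_{\alpha\in S}|\alpha| . \]
If $\Delta(Q,S)\neq0$, then at most $\Hilb_Q(i)$ elements of $S$ have $|\alpha|\leq i$. Therefore
\begin{equation}\label{minor}
\Delta(Q,S)\neq0\quad\Longrightarrow\quad\deg S\geq w(Q).
\end{equation}
Choosing monomials greedily by degree gives a set $S$ with $\Delta(Q,S)\neq0$ and $\deg S=w(Q)$.

Suppose that $|Q|\geq2$, so that $w(Q)\geq|Q|-1\geq|Q|/2$. Let $q(t)$ count the points of $Q$ with first coordinate $t$. Then $\Hilb_Q(i)\leq\sum_t\min(q(t),i+1)$, whence $w(Q)\geq\sum_t\binom{q(t)}2$ and
\begin{equation}\label{vertical}
\sum_tq(t)^2\leq2w(Q)+|Q|\leq4w(Q).
\end{equation}
In the other direction, we have the following bound.

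\begin{lemma}\label{reg}
Let $D\in\mathbb{N}$, and let $P\subseteq\mathbb{C}^2$ be finite and non-empty. If $|P-P|\leq D^2$ and no line contains more than $D$ points of $P$, then $w(P)\leq8D|P|$.
\end{lemma}

\begin{proof}
As $|P|\leq D^2$, there is a non-zero squarefree polynomial $f$ of degree at most $2D$ vanishing on $P$. Let $f_i$ be its irreducible factors, let $d_i=\deg f_i$, and let $P_i$ be the set of zeros of $f_i$ in $P$. If $d_i\geq2$, then the curve $f_i=0$ is not invariant under any non-zero translation. B\'ezout's theorem then gives $|P_i|(|P_i|-1)\leq d_i^2|P-P|$. Thus $|P_i|\leq2d_iD$, and by hypothesis this also holds when $d_i=1$.

The polynomials of degree at most $4D$, taken modulo $f_i$, form a space of dimension at least $d_i(4D+2-d_i)>2d_iD$. So there is $g_i$ of degree at most $4D$ which vanishes on $P_i$ and is not divisible by $f_i$. The polynomial $g=\sum_ig_if/f_i$ vanishes on $P$, is coprime to $f$, and has degree at most $6D$.

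Hence $P$ lies in a zero-dimensional complete intersection of two projective plane curves. By the Koszul resolution, such an intersection imposes independent conditions on forms of each degree at least $\deg f+\deg g-2$. It follows that $\Hilb_P(i)=|P|$ for $i\geq8D$.
\end{proof}

\section{Determinant estimates}

Let $K$ be a number field, and consider a graph with at least one edge on a finite set $P\subseteq K^2$. Write $e(U)$ for the number of edges inside $U\subseteq P$. Fix a set $Q\subseteq P$ which maximises $e(Q)/w(Q)^{1+\delta}$ among sets with at least two elements. Then
\begin{equation}\label{dense}
\frac{e(U)}{e(Q)}\leq\Bigl(\frac{w(U)}{w(Q)}\Bigr)^{1+\delta}\qquad\text{for all }U\subseteq P .
\end{equation}
In this section, $\mathbb P$ and $\mathbb E$ refer to a uniformly random edge $\{\vec z,\vec z'\}$ inside $Q$. The next lemma says that, up to a small error, the common divisor of the coordinates of $\vec z-\vec z'$ divides one fixed divisor of controlled size.

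\begin{lemma}\label{det}
Let $0<\sigma<1$ and $H_0\geq1$, and suppose that $\int\log^+|\vec z|\leq H_0$ for all $\vec z\in P$. Then there is a function $l$ with $\|l\|_1\ll_{\delta,\sigma}H_0$ and
\[ \mathbb E\int\bigl(l-\log|\vec z-\vec z'|\bigr)_+\leq\sigma H_0 . \]
\end{lemma}

\begin{proof}
Write $w=w(Q)$, and fix $S$ with $\Delta=\Delta(Q,S)\neq0$ and $\deg S=w$. Let $v$ be a place, and put $\kappa=6$ if $v$ is archimedean and $\kappa=1$ otherwise. We first show that if $0<r\leq1$ and $Q$ is partitioned into non-empty sets $Q_1,\dots,Q_m$ of diameter at most $r$ with respect to $|\cdot|_v$, then
\begin{equation}\label{local}
\log|\Delta|_v\leq(\log r)\sum_iw(Q_i)+w\,\mathbb E\log\max(1,|\vec z|_v,|\vec z'|_v)+3w\log\kappa .
\end{equation}

For $U\subseteq Q$ and $R\geq1$, consider the vector with entries $|\Delta(U,S')|_vR^{-\deg S'}$, indexed by the subsets $S'\subseteq S$ of size $|U|$. Let $\Phi(U,R)$ be its $\ell^2$ norm if $v$ is archimedean, and its $\ell^\infty$ norm otherwise. In particular, $\Phi(\emptyset,R)=1$. By \eqref{minor},
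\begin{equation}\label{ph1}
\Phi(U,R')\leq(R/R')^{w(U)}\Phi(U,R)\qquad(R'\geq R).
\end{equation}
For disjoint sets $U$ and $U'$ we have
\begin{equation}\label{ph2}
\Phi(U\cup U',R)\leq\Phi(U,R)\Phi(U',R).
\end{equation}
At a finite place this follows from the Laplace expansion. At an archimedean place $\Phi^2$ is a Gram determinant, and \eqref{ph2} is Fischer's inequality.

Choose $\vec z_i\in Q_i$ with $|\vec z_i|_v$ minimal, and put $R_i=\max(1,|\vec z_i|_v)$. We claim that
\begin{equation}\label{ph3}
\Phi(Q_i,\kappa R_i)\leq\kappa^{|Q_i|}r^{w(Q_i)} .
\end{equation}
To see this, expand $\vec z^\alpha=\sum_{\gamma\leq\alpha}\binom\alpha\gamma\vec z_i^{\alpha-\gamma}(\vec z-\vec z_i)^\gamma$. If $v$ is finite, then by \eqref{minor} every maximal minor of $((\vec z-\vec z_i)^\gamma)_{\vec z\in Q_i,\gamma}$ has absolute value at most $r^{w(Q_i)}$. The Cauchy--Binet formula now gives \eqref{ph3}. If $v$ is archimedean, the expansion writes the matrix $(\vec z^\alpha(6R_i)^{-|\alpha|})_{\vec z\in Q_i,\alpha\in S}$ as $M_1M_2$, where
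\[ M_1=\bigl((\vec z-\vec z_i)^\gamma2^{-|\gamma|}\bigr)_{\vec z,\gamma}\qquad\text{and}\qquad
M_2=\Bigl(\binom\alpha\gamma\vec z_i^{\alpha-\gamma}2^{|\gamma|}(6R_i)^{-|\alpha|}\Bigr)_{\gamma,\alpha}. \]
Column $\alpha$ of $M_2$ has $\ell^1$ norm at most $2^{-|\alpha|}$, so $M_2$ has operator norm at most $4$. After column $\gamma$ of $M_1$ is divided by $r^{|\gamma|}$, each row has $\ell^2$ norm at most $4/3$. By \eqref{minor} and Hadamard's inequality, the vector of maximal minors of $M_1$ thus has $\ell^2$ norm at most $(4/3)^{|Q_i|}r^{w(Q_i)}$. As $4\cdot4/3\leq6$, this proves \eqref{ph3}.

Order the parts so that $1=R_0\leq R_1\leq\dots\leq R_m$, and put $U_i=Q_1\cup\dots\cup Q_i$, with $U_0=\emptyset$. Inequalities \eqref{ph1}--\eqref{ph3} give
\[ \Phi(U_{i+1},\kappa R_{i+1})\leq\Phi(U_i,\kappa R_i)\,(R_i/R_{i+1})^{w(U_i)}\,\kappa^{|Q_{i+1}|}r^{w(Q_{i+1})}. \]
Since $\Phi(Q,\kappa R_m)=|\Delta|_v(\kappa R_m)^{-w}$ and $|Q|\leq2w$, we deduce that
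\[ \log|\Delta|_v\leq(\log r)\sum_iw(Q_i)+\sum_{i=0}^{m-1}\bigl(w-w(U_i)\bigr)\log\frac{R_{i+1}}{R_i}+3w\log\kappa . \]
By \eqref{dense}, we have $w(U_i)/w\geq e(U_i)/e(Q)$. Every point $\vec z\in Q\setminus U_i$ has $\max(1,|\vec z|_v)\geq R_{i+1}$, and so
\[ w-w(U_i)\leq w\,\mathbb P\bigl(\max(1,|\vec z|_v,|\vec z'|_v)\geq R_{i+1}\bigr). \]
Summing over $i$ gives \eqref{local}.

Now let $G(v)=(-\log|\vec z-\vec z'|_v)_+$. For $0<p<1$, let $\rho_p(v)$ be the largest $\rho\geq0$ with $\mathbb P(G(v)\geq\rho)\geq p$. Put $\theta=1/(1+\delta)$. At each place we shall choose $r$ and the partition so that
\begin{equation}\label{gain}
(\log r)\sum_iw(Q_i)\leq-\bigl(\rho_p(v)-\log^+|12|_v\bigr)(p/2)^\theta w .
\end{equation}
If $\rho=\rho_p(v)$ is at most $\log^+|12|_v$, take singletons and $r=1$. Otherwise, a proportion at least $p$ of the edges have $|\vec z-\vec z'|_v\leq e^{-\rho}$. If $v$ is finite, partition $Q$ by closed balls of radius $r=e^{-\rho}$. If $v$ is archimedean, use a grid of cubes of side $8e^{-\rho}$ in $\mathbb{C}^2=\mathbb{R}^4$, with $r=12e^{-\rho}$. A random translate of the grid cuts each of the above edges with probability at most $1/2$. So in either case we can arrange, using \eqref{dense}, that
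\[ \frac p2\leq\sum_i\frac{e(Q_i)}{e(Q)}\leq\sum_i\Bigl(\frac{w(Q_i)}w\Bigr)^{1+\delta}\leq\Bigl(\sum_i\frac{w(Q_i)}w\Bigr)^{1+\delta}, \]
and \eqref{gain} follows.

Insert \eqref{gain} into \eqref{local} and integrate over $v$. As $\int\log|\Delta|=0$, we find that
\[ \int\rho_p\ll p^{-\theta}H_0 . \]
Take $l=-\rho_{p_0}$ for some $p_0\in(0,1)$. The function $p\mapsto\rho_p(v)$ is the decreasing rearrangement of $G(v)$, and so
\[ \mathbb E\int\bigl(l-\log|\vec z-\vec z'|\bigr)_+=\mathbb E\int(G-\rho_{p_0})_+\leq\int_0^{p_0}\Bigl(\int\rho_p\Bigr)dp\ll_\delta p_0^{1-\theta}H_0 . \]
Since $\theta<1$, it remains only to choose $p_0$ small in terms of $\delta$ and $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{core}}

Let $d\geq3$, and choose $\delta\leq\eta/100$ with $1/\delta\in\mathbb{N}$. This fixes $k$ and $\varepsilon$. Next let $T$ be sufficiently large in terms of $d$ and $\delta$. Then let $L$ be large enough for Theorem \ref{diff} and Proposition \ref{good}. Suppose that $N=|A|$ is large and that
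\begin{equation}\label{small}
|\Sigma_{k,L}(\sA)|\leq N^{4-\eta}.
\end{equation}
Projection to the first coordinate gives \eqref{hyp}, so Proposition \ref{good} applies. We keep its notation, but from now on we write $A,\psi,\sA$ for the model. By \eqref{shrink}, the bound \eqref{small} remains true, and $|A|^2\geq|\mathcal I|\geq N^{2-7\delta}$.

We first show that the chords have large projections in every direction. This is the only step that needs $d\geq3$.

\begin{lemma}\label{proj}
Every non-zero linear form $\pi$ on $\mathbb{C}^2$ satisfies $|\pi(\sA-\sA)|\geq N^{2-23\delta}$.
\end{lemma}

\begin{proof}
If $\pi$ involves the second coordinate, apply Theorem \ref{diff} to $A$ and the polynomial $\phi(t)=\pi(t,\psi(t))$. Otherwise, it suffices to show that $|X|\geq N^{2-23\delta}$. For $x\in X$, put
\[ B_x=\{b : (b+x,b)\in\mathcal I\},\qquad\phi_x(t)=\psi(t+x)-\psi(t),\qquad F_x=\phi_x(B_x)-\phi_x(B_x). \]
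As $\deg\phi_x=d-1\geq2$, Theorem \ref{diff} and the Cauchy--Schwarz inequality give
\[ \sum_{x\in X}|F_x|\geq N^{-16\delta}\sum_{x\in X}|B_x|^2\geq N^{-16\delta}\frac{|\mathcal I|^2}{|X|}\geq\frac{N^{4-30\delta}}{|X|}. \]
Let $F=\bigcup_xF_x$. If $c\in F_x$, then $c/x\in\Psi-\Psi$. So Proposition \ref{good}(iv) shows that $\sum_x|F_x|\leq|X|+N^{2\delta}|F|$. Moreover, $\{0\}\times F\subseteq2\sA-2\sA$, while each $x\in X$ is the first coordinate of a point of $\sA-\sA$. Hence $|X||F|\leq|3\sA-3\sA|\leq N^{4-\eta}$. Altogether,
\[ N^{4-30\delta}\leq|X|^2+N^{4-\eta+2\delta}, \]
and therefore $|X|\geq N^{2-15\delta}/2$, which suffices.
\end{proof}

Write $P_t=\Sigma_{2t,1}(\sA)$. By \eqref{small}, there is $0\leq t<4/\delta$ with $|P_{t+1}|\leq N^\delta|P_t|$. Put $P=P_{t+1}$. Both $P-P$ and $P+\sA-\sA$ are contained in $\Sigma_{k,L}(\sA)$. If a line contains $m$ points of $P$, and $\pi$ is a non-zero linear form which is constant on it, then
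\[ m\,|\pi(\sA-\sA)|\leq|P+\sA-\sA|\leq N^{4-\eta}. \]
Lemma \ref{proj} gives $m\leq N^{2-\eta/2}$. Thus Lemma \ref{reg} applies with $D=\lceil N^{2-\eta/2}\rceil$, and
\begin{equation}\label{wP}
w(P)\ll N^{2-\eta/2}|P|\leq N^6 .
\end{equation}

Let $V$ be the set of chords \eqref{chord} with $(a,b)\in\mathcal I$. A non-zero chord arises from fewer than $d$ pairs, so $|V|\geq N^{2-7\delta}/d$. Join two points of $P$ when their difference lies in $V\cup(-V)$. As $P_t+V\subseteq P$, this graph satisfies
\begin{equation}\label{eP}
e(P)\geq|P_t||V|/2\gg_dN^{2-8\delta}|P| .
\end{equation}

Every $\vec z\in P$ has $\int\log^+|\vec z|\leq C_1H$, for some $C_1=C_1(d,\delta)\geq1$. Let $Q$ be as in \S8, and apply Lemma \ref{det} with $H_0=C_1H$ and $\sigma=\varepsilon/(2C_1)$. We get a function $l$ with $\|l\|_1\ll_{d,\delta}H$ such that at least half of the edges inside $Q$ satisfy
\[ \int\bigl(l-\log|\vec z-\vec z'|\bigr)_+\leq\varepsilon H . \]
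Orient each such edge so that $\vec z-\vec z'=x\cdot(1,y)$, with $x\in X$ and $y\in\Psi$. Then $\log|\vec z-\vec z'|=\log|x|+\log^+|y|$, and Proposition \ref{good}(ii) gives
\[ \int\bigl(l-u-\log|x|\bigr)_+\leq2\varepsilon H . \]
We have $\|l-u\|_1\ll_{d,\delta}H$, with a constant independent of $T$ and $L$. Our choice of $T$ therefore ensures that $\|l-u\|_1\leq TH$. By Proposition \ref{good}(iii), at most $N^{2\delta}$ values of $x$ occur.

In the notation of \eqref{vertical}, each value of $x$ is taken by at most $\sum_bq(b)q(b+x)\leq4w(Q)$ edges. Hence $e(Q)\leq8N^{2\delta}w(Q)$. Since $w(Q)\geq1$, it follows from \eqref{dense} and \eqref{wP} that
\[ e(P)\leq8N^{2\delta}w(P)^{1+\delta}\ll N^{2-\eta/2+8\delta}|P| . \]
As $16\delta<\eta/2$, this contradicts \eqref{eP} for large $N$. Theorem \ref{core} follows. \qed

\section{Proofs of Theorems \ref{main} and \ref{sums}}

We need two standard facts about a finite, non-empty set $S$ in an abelian group; see \cite[Chapters 2 and 6]{TV}. Let $R\geq2$, and let $E(S)$ count the solutions of $x_1+x_2=x_3+x_4$ in $S$.
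\begin{itemize}
\item (Balog--Szemer\'edi--Gowers.) If $E(S)\geq|S|^3/R$, then some $S'\subseteq S$ has $|S'|\geq R^{-O(1)}|S|$ and $|S'+S'|\leq R^{O(1)}|S'|$.
\item (Pl\"unnecke--Ruzsa.) If $|S+S|\leq R|S|$, then $|iS-jS|\leq R^{i+j}|S|$ for all $i,j\geq0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{energy}]
Take $k$ and $L$ from Theorem \ref{core}, with $\eta/2$ in place of $\eta$. Let $J\in\mathbb{N}$ be large in terms of $k,L,\eta$. We may assume that $N=|A|$ is large. Let $\mu$ be the uniform probability measure on $\sA$, and put
\[ m_t=\|\mu^{*t}\|_2^2=N^{-2t}E_{t,2}(A), \]
where norms now refer to counting measure. This sequence is non-increasing by Young's inequality, so it suffices to prove that $m_{2^J}\leq N^{-4+\eta}$.

Suppose not, and let $R=N^{4/J}$. There is $t\in\{1,2,4,\dots,2^{J-1}\}$ with $m_{2t}\geq m_t/R$. Write $\nu=\mu^{*t}$ and $m=m_t>N^{-4+\eta}$. Split $\nu=\nu_1+\nu_2+\nu_3$, where $\nu_1$ is the part with $\nu<m/(100R)$ and $\nu_3$ is the part with $\nu>100Rm$. Then
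\[ \|\nu_1*\nu\|_2\leq\|\nu_1\|_2\leq\frac{(m/R)^{1/2}}{10}\qquad\text{and}\qquad\|\nu_3*\nu\|_2\leq\|\nu_3\|_1m^{1/2}\leq\frac{m^{1/2}}{100R}. \]
It follows that $\|\nu_2*\nu_2\|_2^2\geq m/(4R)$. Hence the support $S$ of $\nu_2$ satisfies
\[ |S|\leq100R/m\qquad\text{and}\qquad|S|^3\geq E(S)\gg R^{-5}m^{-3}. \]
We obtain $S'\subseteq S$ with $|S'|\geq R^{-O(1)}/m$ and $|S'+S'|\leq R^{O(1)}|S'|$. In particular, $\nu(S')\geq R^{-O(1)}$.

As $\nu$ is an average of translates of $\mu$, there is $A'\subseteq A$ with $|A'|\geq R^{-O(1)}N$ whose graph $\sA'$ lies in a translate of $S'$. By Theorem \ref{core},
\[ \bigl(R^{-O(1)}N\bigr)^{4-\eta/2}\leq|\Sigma_{k,L}(\sA')|\leq\sum_{0\leq i,j\leq kL}|iS'-jS'|\leq R^{O(kL)}N^{4-\eta}. \]
Since $R=N^{4/J}$, this is impossible when $J$ is large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sums}]
Now $A$ and $\psi$ are real. The group generated by $\sA$ is free abelian of finite rank. For a character $\chi$ of this group, put $f_A(\chi)=\sum_{a\in A}\chi(a,\psi(a))$. Then $E_{s,2}(A)=\int|f_A|^{2s}d\chi$, where $d\chi$ is the Haar probability measure on the dual torus.

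According to \cite[Theorem 1.1]{CDW}, any $n$ points on the graph of a strictly convex function $\mathbb{R}\to\mathbb{R}$ give $O_\epsilon(n^{3+\epsilon})$ solutions of $\vec z_1+\vec z_2+\vec z_3=\vec z_4+\vec z_5+\vec z_6$, with a constant independent of the function. We can split $A$ into at most $d-1$ parts, each lying in a compact interval on which $\psi$ or $-\psi$ is strictly convex. That function extends from the interval to a strictly convex function on $\mathbb{R}$. The triangle inequality in $L^6$ then gives $E_{3,2}(A)\ll_{d,\epsilon}|A|^{3+\epsilon}$.

By Theorem \ref{energy}, there is $s_0=s_0(d)\geq5$ with $E_{s_0,2}(A)\ll_d|A|^{2s_0-7/2}$. Put $\vartheta=1/(s_0-3)$ and $\epsilon=\vartheta/4$. H\"older's inequality yields
\[ E_{4,2}(A)\leq E_{3,2}(A)^{1-\vartheta}E_{s_0,2}(A)^\vartheta\ll_d|A|^{5-\vartheta/4}. \]

Let $\eta_s^*$ be the infimum of those $\eta>0$ for which $E_{s,2}(A)\ll_{d,s,\eta}|A|^{2s-4+\eta}$ holds for all real $A$ and all real $\psi$ of degree $d$. We have just seen that $\eta_4^*<1$. The sequence $\eta_s^*$ is non-increasing, because $E_{s+1,2}(A)\leq|A|^2E_{s,2}(A)$, and it tends to $0$ by Theorem \ref{energy}. Theorem \ref{main} follows with $\eta_s=\eta_s^*+(1-\eta_4^*)/s$. Theorem \ref{sums} then follows from \eqref{cs} and the inclusion $s\sA-t\sA\subseteq(sA-tA)\times(s\psi(A)-t\psi(A))$.
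\end{proof}

\appendix
\section{Proof of Lemma \ref{spec}}

We work over $\Qb$. On replacing $\mathcal F$ by a maximal linearly independent subfamily, we may assume that $|\mathcal F|\ll_{m,D}1$. Let $Y$ be an irreducible component of its zero set on which $g$ does not vanish identically, and let $r=\dim Y$. After relabelling, the projection of $Y$ to the first $r$ coordinates is dominant and generically finite. Choose a non-empty open set $U\subseteq Y$ which meets no other component, on which $g\neq0$, and on which this projection has finite fibres.

The image of $U$ contains a non-empty open subset of $\Qb^r$. It therefore contains a point $(\zeta_1,\dots,\zeta_r)$ whose coordinates are roots of unity, and so have height zero. Any $\vec t\in U$ above this point is an isolated zero of the system formed by $\mathcal F$ and the polynomials $t_i-\zeta_i$. This system has $O_{m,D}(1)$ equations of bounded degree, with coefficients of height at most $H_0$.

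It remains to bound the height of an isolated zero of such a system. Fix the number of equations, and let $W$ be the set of pairs $(\vec c,\vec t)$ for which $\vec t$ is an isolated zero of the system with coefficient vector $\vec c$. By semicontinuity of fibre dimension, $W$ is constructible. Its fibres over $\vec c$ are finite. We claim that on any constructible set $W$ with finite fibres over $\vec c$,
\[ \max_ih(t_i)\ll_W1+\max_jh(c_j). \]

We induct on $\dim W$, and may assume that $W$ is irreducible and locally closed. In its function field, each $t_i$ is algebraic over the subfield generated by the $c_j$. So $t_i$ satisfies on $W$ a polynomial equation whose coefficients are polynomials in $\vec c$, with a leading coefficient that is not identically zero on $W$. Where none of these leading coefficients vanishes, the claim follows from \eqref{root}. The rest of $W$ has smaller dimension, and is covered by the inductive hypothesis. This proves the claim. Since only finitely many sets $W$ arise for given $m$ and $D$, the lemma follows. \qed

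\end{document}
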